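\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\SL}{{\mathfrak{sl}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\mathrm{ad}}

\newtheorem{THEO}{Theorem}
\newtheorem{PROP}{Proposition}
\newtheorem{COR}{Corollary}
\newtheorem{LEM}{Lemma}
\newenvironment{DEF}{\medskip\noindent{\sc Definition.}}{\medskip}
\newenvironment{REM}{\medskip\noindent{\sc Remark.}}{\medskip}
\newenvironment{EX}{\medskip\noindent{\sc Example.}}{\medskip}
\newenvironment{PROOF}{\noindent{\sc Proof.}}{$\,\Box$\medskip}

\title{Hodge Numbers, Kostka Polynomials and Gaps in Conformal Blocks}
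\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The conformal blocks of a modular category carry Hodge structures. Godfard showed that their Hodge numbers have no gaps in the case of $\SL_2$, and raised the question of gaps for the other simple Lie algebras. We show that gaps occur for every simple Lie algebra of rank at least two, at every large enough level. The proof uses only the fusion rules and the eigenvalues of the double braiding. It goes through a closed Pieri rule which gives the Hodge numbers of the $\SL_n$ modular functors in every genus. We deduce from this rule that each Kostka--Foulkes polynomial is the Hodge polynomial of a conformal block. Finally we show that, if all modular categories are allowed, any sequence of Hodge numbers occurs.
\end{abstract}

\maketitle

\begin{verse}
\dots\ The gaps I mean,\\
No one has seen them made or heard them made,\\
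But at spring mending-time we find them there.
\end{verse}
\hfill{\small Robert Frost, \emph{Mending Wall}}

\tableofcontents

\section*{Introduction}

A modular category gives rise to flat bundles on moduli spaces of curves, its conformal blocks. For the category attached to a simple Lie algebra and a level, these bundles are unitary. For its Galois conjugates they usually are not, and Hodge theory takes the place of unitarity. Indeed Godfard \cite{Go1,Go2} has proved that the conformal blocks of any modular or braided fusion category underlie variations of Hodge structure compatible with gluing, and that these are essentially unique. The resulting Hodge numbers are closely related to the signatures studied by Deroin and March\'e \cite{DM}.

The existence proof does not say what the Hodge numbers are. Godfard computed them for $\SL_2$, using a geometric model, and found that they have no \emph{gaps}: the Hodge types present in a block are always consecutive. He proposed in \cite{Go1} to study gaps for the other simple Lie algebras.

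\medskip
We show here that $\SL_2$ is the only one without gaps. No geometric model is needed. When a block on the four-pointed sphere is hypergeometric, its Hodge structure can be read off from its local monodromies, which are double braidings. The gluing axiom then carries this information to blocks which are far from hypergeometric.

In section 2 we treat blocks of rank two. In section 3 we deduce a closed Pieri rule for $\SL_n$ (Theorem 1), which determines all Hodge numbers, for every level and every genus (Corollary 1).

In section 4 we look at this rule near a well chosen weight, where it turns into the Pieri rule for Hall--Littlewood polynomials. It follows that every Kostka--Foulkes polynomial is the Hodge polynomial of a three-point block (Theorem 2).

Section 5 contains the main result. For every simple Lie algebra of rank at least two and every large level, some Galois conjugate has a three-point block with Hodge numbers $(1,0,1)$ (Theorem 3). In section 6 we leave Lie algebras, and show that any sequence of Hodge numbers is realized by some modular category (Theorem 4).

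\medskip
The closest earlier work is that of Belkale, Fakhruddin and Mukhopadhyay \cite{BFM}. They construct motivic versions of the Knizhnik--Zamolodchikov local systems in genus $0$, and give an algorithm for their Hodge numbers in the case of $\SL_n$. In \cite{Go1}, the passage from their computation to the $\SL_n$ modular functors is conditional on a comparison conjecture. Theorem 1 is the counterpart of their algorithm for these modular functors, and its proof uses neither the algorithm nor the conjecture. The idea of arranging Hodge numbers into a deformation of the fusion ring, which we use throughout, comes from \cite{Go1} and \cite{BFM}.

Two questions are left open. Our gaps lie in genus $0$, and we do not decide whether Lie algebras give gaps in positive genus. Nor do we decide whether they give gaps of unbounded length.

\section{Conventions and notations}

We work over the complex numbers. We write $e(y)=\exp(2\pi\sqrt{-1}\,y)$, and $\{y\}$ for the fractional part of $y$.

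\subsection{Hodge polynomials}
Let $\C$ be a braided fusion category, $\Lambda$ its set of simple objects up to isomorphism, and $0\in\Lambda$ the unit. The genus $0$ \emph{blocks} of $\C$ are the flat bundles with fibres
$$\V(\lambda_1,\dots,\lambda_m;\nu)=\Hom(\nu,\lambda_1\otimes\dots\otimes\lambda_m).$$
Their local monodromies have finite order, so they extend to orbifold compactifications of the moduli spaces. We use the following theorem of Godfard \cite{Go1}, whose proof relies on \cite{Go2}.

\medskip
\emph{The blocks of $\C$ carry polarizable complex variations of Hodge structure, with rational bidegrees, for which the gluing, vacuum and permutation isomorphisms are isomorphisms of variations. Any two such structures differ by a shift. If $\C$ is modular, each of them extends uniquely to the blocks of all genera.}
\medskip

A \emph{shift} adds $\delta(\lambda_1)+\dots+\delta(\lambda_m)-\delta(\nu)$ to the bidegrees of the block above, where $\delta$ is a function on $\Lambda$ with $\delta(0)=0$.

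On each block $p+q$ is constant, so one of the two indices $p,q$ is enough. We call it the \emph{degree}; the choice between the two is made in Lemma 1. The \emph{Hodge polynomial} $h(\lambda_1,\dots,\lambda_m;\nu)$ is the dimension of the block, graded by degree, written in a variable $u$. We write $f\doteq g$ if $f$ and $g$ agree up to a power of $u$.

By the gluing, vacuum and permutation axioms, the formula
$$[\lambda]\,[\mu]=\sum_\nu h(\lambda,\mu;\nu)\,[\nu]$$
defines a commutative ring with unit $[0]$, free over $\Z[u^{\Q}]$ with basis $\Lambda$. We call it the \emph{Hodge ring}. For $u=1$ it is the fusion ring.

\begin{DEF}
A block has a \emph{gap} if some rational number $d$ is not a degree of the block, although $d-a$ and $d+b$ are, for certain positive integers $a,b$.
\end{DEF}

This notion is unaffected by shifts and by the choice between $p$ and $q$.

\subsection{Four-point blocks}
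Assume $\C$ is ribbon, with twist $\theta$. The double braiding acts on $\V(\lambda,\mu;\nu)$ by the scalar
$$D(\lambda,\mu;\nu)=\theta_\nu\,\theta_\lambda^{-1}\theta_\mu^{-1}.$$
Place $\lambda_1,\lambda_2,\lambda_3$ at $0,z,1$. Then $\V(\lambda_1,\lambda_2,\lambda_3;\nu)$ gives a variation of Hodge structure on the $z$-sphere with orbifold points $0,1,\infty$. Its local monodromies satisfy $A_\infty A_1A_0=1$. At each orbifold point the fibre is, as a Hodge structure, a direct sum over \emph{channels} $\xi\in\Lambda$, and the local monodromy is a scalar on each summand:
$$
\begin{array}{c|c|c}
\text{point}&\text{summand}&\text{scalar}\\ \hline
0&\V(\lambda_1,\lambda_2;\xi)\otimes\V(\xi,\lambda_3;\nu)&D(\lambda_1,\lambda_2;\xi)\\
1&\V(\lambda_2,\lambda_3;\xi)\otimes\V(\lambda_1,\xi;\nu)&D(\lambda_2,\lambda_3;\xi)\\
\infty&\V(\lambda_1,\lambda_3;\xi)\otimes\V(\xi,\lambda_2;\nu)&D(\xi,\lambda_2;\nu)^{-1}
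\end{array}
$$
We are free to \emph{rescale} $A_0,A_1,A_\infty$ by roots of unity with product $1$. This amounts to tensoring with a unitary local system of rank one, and does not change degrees.

\subsection{Categories attached to Lie algebras}
Let $\g$ be a simple Lie algebra, with $(\alpha,\alpha)=2$ for short roots. Let $k\geq1$ be the level, and $\ell=r^\vee(k+h^\vee)$, where $r^\vee$ is the lacing number and $h^\vee$ the dual Coxeter number. The modular category attached to $\g$ and $k$ \cite[\S3.3]{BK} has twist
$$\theta_\lambda=e\big(t\,(\lambda,\lambda+2\rho)/2\big),\qquad t=1/\ell .$$
Its Galois conjugates have the same fusion rules, and their twists are given by the same formula with $t=s/\ell$. Every invertible residue $s$ modulo $\ell$ occurs. We denote such a conjugate by $\C(\g,t)$. For given weights and large $k$, fusion multiplicities are the tensor product multiplicities of $\g$.

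Let $\g=\SL_n$, so that $\ell=k+n$. For $\lambda\in\Z^n$, put
$$x_i=\lambda_i-i,\qquad x_{ij}=x_i-x_j,\qquad |\lambda|=\lambda_1+\dots+\lambda_n .$$
Then $\Lambda$ is the set of $\lambda$ such that $0<x_{ij}<\ell$ for all $i<j$, taken modulo $(1^n)=(1,\dots,1)$. Let $\eps_1,\dots,\eps_n$ be the standard basis, $\eps_I=\sum_{i\in I}\eps_i$, and $\omega_r=\eps_1+\dots+\eps_r$. The product $\lambda\otimes\omega_r$ is the sum of those $\lambda+\eps_I$ with $|I|=r$ which belong to $\Lambda$. Notice that, for $\lambda\in\Lambda$, we have $\lambda+\eps_I\in\Lambda$ if and only if the numbers $x_i(\lambda+\eps_I)$ are distinct modulo $\ell$.

For $\SL_n$ we put $\tau=\{t\}$ and \emph{always assume $\tau<1/2$}. This is no restriction, because complex conjugation replaces $\tau$ by $1-\tau$ and exchanges $p$ and $q$. For $x\in\Z$, let
$$c(x)=\text{the number of integers strictly between $\tau x$ and $\tau(x+1)$}.$$
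Then $c$ takes the values $0$ and $1$, and
\begin{equation}\label{c}
c(0)=0,\qquad c(x+\ell)=c(x)=c(-1-x),\qquad c(x)\,c(-x)=0 .
\end{equation}

\section{Double braidings and blocks of rank two}

The first lemma is classical: it is the Hodge-theoretic form of Schwarz's theory of triangle maps. See \cite{BH,Fe} for hypergeometric systems of any rank.

\begin{LEM}
Let $E$ be an irreducible polarizable variation of rank two on the sphere with orbifold points $0,1,\infty$. Assume that $E$ has two different degrees. Then these differ by $1$. Let $e(a_x)$ and $e(b_x)$ be the eigenvalues of $A_x$ on the lines of higher and lower degree at $x\in\{0,1,\infty\}$, and let $\gamma_x=\{b_x-a_x\}$. Then each $\gamma_x$ is positive, and the number
$$d=\tfrac12(1-\gamma_0-\gamma_1-\gamma_\infty)$$
is positive and congruent to $a_0+a_1+a_\infty$ modulo $\Z$.
\end{LEM}

\begin{PROOF}
Let $L\subset E$ be the middle step of the Hodge filtration. The Higgs field $\phi:L\to E/L\otimes\Omega^1$ is not zero, since $L$ is not flat. So the two degrees are consecutive, by Griffiths transversality, and the orbifold degree $d$ of $L$ is positive, by Griffiths' curvature formula. The degree of $E/L$ is $-d$.

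The orders at $x$ of meromorphic sections of an orbifold line bundle, measured in a coordinate on the underlying sphere, form a class in $\Q/\Z$. For $L$ and $E/L$, these classes are the exponents of $A_x$ on the corresponding lines, up to a universal sign depending on orientation conventions. Suppose this sign is $+$, and take $p$ as the degree. Then $d\equiv\sum a_x$.

View $\phi$ as a section of $\Hom(L,E/L)\otimes\Omega^1(\log\{0,1,\infty\})$, a line bundle of degree $1-2d<1$. Its order at $x$ is congruent to $b_x-a_x$, and is positive because $\phi$ has no pole on the orbifold. Hence this order is $\gamma_x$, there are no other zeros, and $1-2d=\sum\gamma_x$.

If the sign is $-$, the same argument and the relation $\sum(a_x+b_x)\in\Z$ give the statement with the two lines exchanged. In that case we take $q$ as the degree, once and for all.
\end{PROOF}

Now let $\C=\C(\SL_n,t)$. For $\lambda,\lambda+\eps_I\in\Lambda$ and $|I|=r$, let $P(\lambda,I)$ be the degree of the line $\V(\lambda,\omega_r;\lambda+\eps_I)$. We write $P(\lambda,i)$ for $P(\lambda,\{i\})$.

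\begin{LEM}
Let $i\neq j$, and assume $\lambda,\lambda+\eps_i,\lambda+\eps_j\in\Lambda$. Then
$$P(\lambda,i)+P(\lambda+\eps_i,j)-P(\lambda,j)-P(\lambda+\eps_j,i)=c(x_{ij})-c(x_{ji}).$$
\end{LEM}

\begin{PROOF}
The block $E=\V(\lambda,\omega_1,\omega_1;\lambda+\eps_i+\eps_j)$ has rank two, and none of $x_{ij}$, $x_{ij}\pm1$ is divisible by $\ell$. At both $0$ and $\infty$, the channel $\lambda+\eps_i$ has degree $P_i=P(\lambda,i)+P(\lambda+\eps_i,j)$, and the channel $\lambda+\eps_j$ has degree $P_j=P(\lambda,j)+P(\lambda+\eps_j,i)$. We have
$$D(\lambda,\omega_1;\lambda+\eps_i)=e\big(t(x_i+1-|\lambda|/n)\big).$$
So, after rescaling, $A_0$ acts on these two channels by $e(\tau x_i)$ and $e(\tau x_j)$, and $A_\infty$ by $e(-\tau x_j)$ and $e(-\tau x_i)$, respectively. The eigenvalues of $A_1$ lie in $\{e(\tau),e(-\tau)\}$, and both occur since $\det A_1=1$.

Let $\Pi_0$ and $\Pi_1$ be the eigenprojections of $A_0$ for $e(\tau x_i)$ and of $A_1$ for $e(\tau)$. Put $\kappa=\tr(\Pi_0\Pi_1)$, $\psi=\pi\tau x_{ij}$ and $\varphi=\pi\tau$. The equation $\tr(A_1A_0)=\tr(A_\infty^{-1})$ reads
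$$\kappa\cos(\psi+2\varphi)+(1-\kappa)\cos(\psi-2\varphi)=\cos\psi ,$$
whence
$$\kappa(1-\kappa)=\frac{\sin(\psi-\varphi)\sin(\psi+\varphi)}{4\sin^2\psi\,\cos^2\varphi}
=\frac{\sin^2\psi-\sin^2\varphi}{4\sin^2\psi\,\cos^2\varphi}\neq0 .$$
A common eigenvector of $A_0$ and $A_1$ would force $\kappa\in\{0,1\}$, so $E$ is irreducible.

Suppose $P_i=P_j$. Then the polarization is definite, so $\Pi_0,\Pi_1$ are orthogonal projections and $0\leq\kappa\leq1$. Thus the distance from $\tau x_{ij}$ to $\Z$ is at least $\tau$, and $c(x_{ij})=c(x_{ji})=0$.

Suppose $P_i>P_j$, and apply Lemma 1. We get $P_i-P_j=1$ and $\gamma_0=\gamma_\infty=\{\tau x_{ji}\}$. Moreover $a_0+a_\infty\equiv-\gamma_0$ and $a_1\equiv\pm\tau$, so that $\pm\tau\equiv(1-\gamma_1)/2$. The right-hand side lies between $0$ and $1/2$, hence equals $\tau$. Therefore $d=\tau-\gamma_0$, and $d>0$ says that $\{\tau x_{ji}\}<\tau$. This means $c(x_{ij})=1$, and then $c(x_{ji})=0$ by \eqref{c}.

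The case $P_i<P_j$ follows by exchanging $i$ and $j$.
\end{PROOF}

\section{A Pieri rule for Hodge numbers}

For $\lambda,\lambda+\eps_I\in\Lambda$, put
$$N(\lambda,I)=\sum_{i<j,\ i\in I,\ j\notin I}c(x_{ij}).$$
This counts the hyperplanes $\tau x_{ij}\in\Z$, $i<j$, which are crossed upwards on the way from $\lambda$ to $\lambda+\eps_I$. Put $N_r=N(0,\{1,\dots,r\})$.

\begin{THEO}
After a suitable shift, the Hodge ring of $\C(\SL_n,t)$ satisfies, for all $\lambda\in\Lambda$ and $1\leq r\leq n$,
$$[\lambda]\,[\omega_r]=\sum_{|I|=r,\ \lambda+\eps_I\in\Lambda}u^{N(\lambda,I)-N_r}\,[\lambda+\eps_I].$$
\end{THEO}

\begin{COR}
This rule determines the Hodge numbers of all blocks of $\C(\SL_n,t)$, in every genus.
\end{COR}

\begin{PROOF}
If the partition $\lambda$ has $r\geq1$ non-zero parts, then $[\lambda-\omega_r][\omega_r]$ is a power of $u$ times $[\lambda]$, plus terms which are smaller in the dominance order. So the rule expresses each $[\lambda]$ as a polynomial in the $[\omega_r]$, and determines the Hodge ring. The other Hodge polynomials follow by gluing along a pants decomposition.
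\end{PROOF}

\subsection*{Proof of Theorem 1}
The case $r=n$ is trivial. Since $[0]$ is the unit, it is enough to find a shift after which $P(\lambda,I)-N(\lambda,I)$ depends only on $|I|$.

We begin with $|I|=1$. Let $\widehat\Lambda\subset\N^n$ be the set of partitions with $\lambda_1-\lambda_n\leq k$. Draw an arrow $\lambda\to\lambda+\eps_i$ whenever both ends are in $\widehat\Lambda$, and give it the weight $P(\lambda,i)-N(\lambda,i)$. Every vertex can be reached from $0$.

For $i<j$ we have
$$N(\lambda,i)+N(\lambda+\eps_i,j)-N(\lambda,j)-N(\lambda+\eps_j,i)=c(x_{ij})-c(x_{ij}-1).$$
By \eqref{c} and Lemma 2, the two paths round a square therefore have the same total weight. Now if $\lambda-\eps_i$ and $\lambda-\eps_j$ are distinct vertices, $\lambda-\eps_i-\eps_j$ is a vertex too. By induction on $|\lambda|$, all paths from $0$ to $\lambda$ have the same weight $f(\lambda)$.

Weights are invariant under translation by $(1^n)$, so $f(\lambda+(1^n))=f(\lambda)+f((1^n))$. Hence $\delta(\lambda)=f(\lambda)-|\lambda|f((1^n))/n$ is a function on $\Lambda$. After the shift by $\delta$, all arrows have the same weight. We fix this shift.

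\medskip
Let $1<r<n$. Let $M_r$ be the matrix of fusion with $\omega_r$. Let $M_r^P$ and $M_r^N$ be the matrices obtained from $M_r$ by replacing its entry $1$ in position $(\lambda,\lambda+\eps_I)$ with $P(\lambda,I)$ and $N(\lambda,I)$ respectively. Multiplications by $[\omega_1]$ and $[\omega_r]$ commute. Differentiating at $u=1$, we get
\begin{equation}\label{comm}
[M_1^P,M_r]+[M_1,M_r^P]=0 .
\end{equation}

\begin{LEM}
We also have $[M_1^N,M_r]+[M_1,M_r^N]=0$.
\end{LEM}

\begin{PROOF}
Fix $\lambda,\nu\in\Lambda$. Consider the paths in $\Lambda$ from $\lambda$ to $\nu$ made of one step $\eps_j$ and one step $\eps_I$, $|I|=r$. Those in which $\eps_j$ comes first are as many as those in which it comes last, because $M_1$ and $M_r$ commute. We must show that the sum of the values of $N$ along the paths is the same for both kinds.

Along a path, a pair $a<b$ contributes $c(x)$ each time $x_{ab}$ rises from $x$ to $x+1$. If $x_{ab}$ takes different values at $\lambda$ and $\nu$, this contribution does not depend on the path. So we need only count the pairs for which $x_{ab}$ moves and comes back. There are none if $j\in I$.

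There remains the case $\nu=\lambda+\eps_J$, with $|J|=r+1$ and $I=J\setminus\{j\}$. The pairs in question are formed of $j$ and an element of $I$. Let $X\subset\Z/\ell$ be the set of the $x_i(\lambda)$ for $i\in J$, and put $g(y)=\sum_{x\in X}c(y-x)$. The path with $\eps_j$ first exists if and only if $x_j+1\notin X$, and by \eqref{c} it contributes $g(x_j)$. The path with $\eps_j$ last exists if and only if $x_j-1\notin X$, and it contributes $g(x_j-1)$. The difference between the two totals is
\begin{align*}
\sum_{y\in X\setminus(X-1)}g(y)-\sum_{y\in(X-1)\setminus X}g(y)
&=\sum_{y\in X}\big(g(y)-g(y-1)\big)\\
&=\sum_{x,y\in X}\big(c(y-x)-c(x-y)\big),
\end{align*}
which is zero.
\end{PROOF}

Since $M_1^P-M_1^N$ is a multiple of $M_1$, equation \eqref{comm} and Lemma 3 show that $M_r^P-M_r^N$ commutes with $M_1$. The theorem now results from the next lemma.

\begin{LEM}
Let $T$ be a matrix which commutes with $M_1$, and whose entries vanish wherever those of $M_r$ do. Then $T$ is a multiple of $M_r$.
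\end{LEM}

\begin{PROOF}
We read indices modulo $n$. Put $m_i=\lambda_i-\lambda_{i+1}$ for $1\leq i<n$, and $m_0=k-\lambda_1+\lambda_n$. This identifies $\Lambda$ with the set of $m\in\N^{\Z/n}$ of sum $k$. Adding $\eps_i$ moves one unit from $m_{i-1}$ to $m_i$.

Let $\Lambda_I$ be the set of $\lambda\in\Lambda$ such that $\lambda+\eps_I\in\Lambda$. It is defined by the conditions $m_{i-1}\geq1$ for those $i\in I$ with $i-1\notin I$. In particular it is connected under the steps $\pm\eps_i$. Call $I$ \emph{admissible} if $|I|=r$ and $\Lambda_I\neq\emptyset$. Write $T(\lambda,I)$ for the entry of $T$ in position $(\lambda,\lambda+\eps_I)$.

We first show that $T(\lambda,I)$ does not depend on $\lambda\in\Lambda_I$. If $i\in I$ and $\lambda,\lambda+\eps_i\in\Lambda_I$, the entry $(\lambda,\lambda+\eps_I+\eps_i)$ of $[M_1,T]=0$ gives $T(\lambda,I)=T(\lambda+\eps_i,I)$. The transpose of $M_1$ is $M_{n-1}$, so $M_1$ is normal and its transpose is a polynomial in $M_1$. Hence $T$ commutes with the transpose too. For $j\notin I$ and $\lambda,\lambda-\eps_j\in\Lambda_I$, this gives $T(\lambda,I)=T(\lambda-\eps_j,I)$ in the same way. We may thus write $T(I)$ for $T(\lambda,I)$.

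An \emph{arc} is a non-empty sequence of distinct consecutive elements of $\Z/n$. Let $J$ be a set of $r+1$ indices, partitioned into at most $k$ arcs. Choose $\lambda\in\Lambda$ so that $m_{i-1}>0$ exactly when $i$ is the first element of one of the arcs. Then $\lambda+\eps_J\in\Lambda$. For $j\in J$, we have $\lambda+\eps_j\in\Lambda$ if and only if $j$ is first in its arc, and $\lambda+\eps_{J\setminus\{j\}}\in\Lambda$ if and only if $j$ is last in its arc. So the entry $(\lambda,\lambda+\eps_J)$ of $[M_1,T]=0$ reads
\begin{equation}\label{arcs}
\sum_{j\text{ first}}T(J\setminus\{j\})=\sum_{j\text{ last}}T(J\setminus\{j\}),
\end{equation}
and all the sets which appear are admissible.

Let $I$ be admissible; it has at most $k$ maximal arcs. Let $B=\{a,\dots,b\}$ be a longest one. Apply \eqref{arcs} to $J=I\cup\{b+1\}$, partitioned into $B\cup\{b+1\}$ and the other maximal arcs of $I$. Put $I'=J\setminus\{a\}$; this is $I$ with $B$ moved one step forward.

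If $I=B$ we get $T(I)=T(I')$. So $T$ takes a constant value $T_0$ on arcs. In general we argue by descending induction on $|B|$. All the sets in \eqref{arcs} other than $I$ and $I'$ contain an arc longer than $B$, so their terms equal $T_0$ and cancel. Thus $T(I)=T(I')$. We go on moving $B$ until it touches the next arc. At that point the induction hypothesis applies, and $T(I)=T_0$.
\end{PROOF}

\section{Kostka--Foulkes polynomials}

Let $e_r$, $s_\mu$ and $P_\beta$ be the elementary, Schur and Hall--Littlewood polynomials in $n$ variables, the last with parameter $u$. The Kostka--Foulkes polynomials are defined by $s_\mu=\sum_\beta K_{\mu\beta}(u)P_\beta$. We shall use the Pieri rule \cite[III (3.2)]{Mac}:
\begin{equation}\label{HL}
P_\alpha\,e_r=\sum_{|\beta|=|\alpha|+r}\ \prod_{v\geq1}
\begin{bmatrix}\beta'_v-\beta'_{v+1}\\ \beta'_v-\alpha'_v\end{bmatrix}_uP_\beta ,
\end{equation}
where primes denote conjugate partitions and brackets denote Gaussian binomial coefficients.

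\begin{THEO}
Let $n\geq2$, $m\geq1$ and $y>m+n$ be integers. Let $\ell=ny-1$, $\tau=n/\ell$, and $\lambda=(y-1)(n-1,\dots,1,0)$. Then for all partitions $\mu,\beta$ of $m$ with at most $n$ parts, we have in $\C(\SL_n,t)$
$$h(\lambda,\mu;\lambda+\beta)\doteq K_{\mu\beta}(u).$$
\end{THEO}

\begin{PROOF}
We use the shift of Theorem 1. Since $\tau(m+n)<1$, we have $c(x)=0$ for $0\leq x<m+n$. Moreover $k\geq m$. So all $N_r$ vanish, and on partitions of size at most $m$ Theorem 1 is the ordinary Pieri rule. Hence $[\mu]$ is obtained by writing $s_\mu$ as a polynomial in the $e_r$ and substituting $[\omega_r]$ for $e_r$.

Let $\gamma\in\N^n$ with $|\gamma|\leq m$, and let $i<j$. Then $x_{ij}(\lambda+\gamma)=(j-i)y+d$, where $d=\gamma_i-\gamma_j$. This lies strictly between $0$ and $\ell$, so $\lambda+\gamma\in\Lambda$. As $\tau y=1+1/\ell$, the number $c((j-i)y+d)$ counts the multiples of $\ell$ strictly between $j-i+nd$ and $j-i+n(d+1)$. Both bounds are less than $\ell$ in absolute value. So this number is $1$ if $d=-1$, and $0$ otherwise. Writing $\eta=\gamma+\eps_I$, we obtain for $|\eta|\leq m$
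\begin{equation}\label{inv}
N(\lambda+\gamma,I)=\#\{\,i<j\ :\ i\in I,\ j\notin I,\ \eta_i=\eta_j\,\}.
\end{equation}

For a partition $\alpha$ with at most $n$ parts, let $f_\alpha$ be the sum of the $[\lambda+\gamma]$ over the distinct rearrangements $\gamma$ of $\alpha$. Assume $|\beta|=|\alpha|+r\leq m$, and let $\eta$ be a rearrangement of $\beta$. The vector $\eta-\eps_I$ is a rearrangement of $\alpha$ if and only if $I$ is made of $\beta'_v-\alpha'_v$ of the $\beta'_v-\beta'_{v+1}$ positions where $\eta$ equals $v$, for each $v\geq1$. By \eqref{inv}, the coefficient of $[\lambda+\eta]$ in $f_\alpha[\omega_r]$ is therefore the product of Gaussian binomial coefficients in \eqref{HL}.

So in degrees at most $m$, the linear map $P_\alpha\mapsto f_\alpha$ transforms multiplication by $e_r$ into multiplication by $[\omega_r]$. It sends $1$ to $[\lambda]$, hence $s_\mu$ to $[\lambda][\mu]$. Thus $[\lambda][\mu]=\sum_\beta K_{\mu\beta}(u)f_\beta$.
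\end{PROOF}

\begin{EX}
We have $K_{(2,2),(1,1,1,1)}=u^2+u^4$. This already gives a gap for $\SL_n$, $n\geq4$.
\end{EX}

\begin{REM}
R.~K.~Brylinski \cite{Br} obtained the same polynomials from the filtration of a weight space by a principal nilpotent element. We have compared dimensions only, not the filtrations themselves.
\end{REM}

\section{Gaps}

Let $\g$ be a simple Lie algebra of rank at least two. Choose adjacent simple roots $\alpha_1,\alpha_2$, and put $b=-(\alpha_1,\alpha_2)\in\{1,2,3\}$. Let $\mu_i$ be the multiple of the fundamental weight attached to $\alpha_i$ such that $(\mu_i,\alpha_i)=b$. It is a non-zero dominant integral weight. Put
$$\mu=\mu_1+\mu_2,\qquad\lambda=2\mu,\qquad\nu=3\mu-\alpha_1-\alpha_2 .$$

\begin{THEO}
At every large enough level, there is a Galois conjugate $\C(\g,t)$ with $1/3<\{bt\}<2/5$. In any such conjugate,
$$h(\lambda,\mu;\nu)\doteq1+u^2 .$$
In particular, gaps occur for every simple Lie algebra other than $\SL_2$.
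\end{THEO}

We first treat $\SL_3$, by means of the following formula. Let $\ad=\omega_1+\omega_{n-1}$.

\begin{PROP}
In $\C(\SL_n,t)$, with $k\geq2$, there is a constant $a$ such that for all $\xi\in\Lambda$
$$u^a\,h(\xi,\ad;\xi)=S(\xi)-u^{\lfloor n\tau\rfloor},\qquad\text{where}\quad
S(\xi)=\sum_{i\,:\,\xi+\eps_i\in\Lambda}u^{\sum_jc(x_{ij}(\xi))}.$$
\end{PROP}

\begin{PROOF}
A shift changes only $a$, so we may use that of Theorem 1. By this theorem and \eqref{c}, the coefficient of $[\xi]$ in $u^{N_1+N_{n-1}}[\xi][\omega_1][\omega_{n-1}]$ is $S(\xi)$. Taking $\xi=0$, we see that
$$u^{N_1+N_{n-1}}[\omega_1][\omega_{n-1}]=S(0)\,[0]+u^a[\ad]$$
for some $a$. Finally $S(0)=u^{c(1)+\dots+c(n-1)}=u^{\lfloor n\tau\rfloor}$.
\end{PROOF}

\begin{EX}
Let $n=3$ and $1/3<\tau<2/5$. The denominator $\ell$ of $\tau$ is then at least $8$, so $k\geq5$. Take $\xi=(4,2,0)$; all three $\xi+\eps_i$ are in $\Lambda$, and $x_{12}=x_{23}=3$. From
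$$2\tau<1<3\tau<5\tau<2<6\tau<7\tau<3$$
we get $c(3)=c(6)=0$ and $c(-3)=c(-6)=1$. So $S(\xi)=1+u+u^2$ and $\lfloor3\tau\rfloor=1$, whence
\begin{equation}\label{sl3}
h(\xi,\ad;\xi)\doteq1+u^2 .
\end{equation}
The first instance is $\tau=3/8$, at level $5$.
\end{EX}

\subsection*{Proof of Theorem 3}
By inclusion--exclusion, the number of integers prime to $\ell$ between $\ell/3b$ and $2\ell/5b$ differs from $\varphi(\ell)/15b$ by at most the number of divisors of $\ell$, where $\varphi$ is Euler's function. It is therefore positive for large $\ell$. This gives the conjugate. Put $\tau=\{bt\}$.

We show that the block $E=\V(\lambda,\mu_1,\mu_2;\nu)$ depends only on $\tau$, up to rescaling. The level being large, its channels are given by tensor product multiplicities. Recall \cite{PRV} that the multiplicity of the irreducible module $L(\xi+\zeta)$ in $L(\xi)\otimes W$ is the dimension of the space of vectors of weight $\zeta$ in $W$ which are killed by $E_\alpha^{\langle\xi,\alpha^\vee\rangle+1}$ for all simple roots $\alpha$. Here $E_\alpha$ is the raising operator.

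Call \emph{depth} the difference between the highest weight of a tensor product and a given weight of it. Only the depths $0$, $\alpha_1$, $\alpha_2$ and $\alpha_1+\alpha_2$ matter for $E$. At these depths, the condition on the $E_\alpha$ is empty as soon as $(\xi,\alpha_1)$ and $(\xi,\alpha_2)$ are positive. The weight multiplicities at these four depths are
$$1,1,0,1\ \text{ in }L(\mu_1),\qquad 1,0,1,1\ \text{ in }L(\mu_2),\qquad 1,1,1,2\ \text{ in }L(\mu),$$
and hence $1,1,1,3$ in $L(\mu_1)\otimes L(\mu_2)$. So $E$ has rank three. At $0$ it has three channels, of depths $0$, $\alpha_1$ and $\alpha_1+\alpha_2$. At $\infty$ it has three channels, of depths $0$, $\alpha_2$ and $\alpha_1+\alpha_2$. At $1$ it has the channel $\mu$, of dimension two, and one channel of depth $\alpha_1+\alpha_2$.

The formula for the twist gives
$$\theta_{\xi-\alpha_i}/\theta_\xi=e\big(-t(\xi,\alpha_i)\big),\qquad
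\theta_{\xi-\alpha_1-\alpha_2}/\theta_\xi=e\big(-t(\xi,\alpha_1+\alpha_2)-\tau\big).$$
Rescale so that $A_0$ and $A_1$ are trivial on their channels of depth $0$, and put $w=e(-\tau)$. The three monodromies are diagonalizable, with eigenvalues
$$A_0:\ 1,\,w^3,\,w^6;\qquad A_1:\ 1,\,1,\,w^3;\qquad A_\infty^{-1}:\ w,\,w^4,\,w^7 .$$
The order of $w$ is at least $8$. So $A_0$ and $A_\infty^{-1}=A_1A_0$ have no common eigenvalue, and their difference has rank one. By Levelt's theorem \cite[\S3]{BH}, such a pair of matrices is irreducible, and is determined up to simultaneous conjugation by the two spectra.

An irreducible local system on the punctured sphere carries at most one polarizable variation of Hodge structure, up to a translation of the bidegrees \cite[1.13]{De}. The Hodge structures at the orbifold points are then determined by continuity. Thus, up to a power of $u$, the Hodge polynomial of $\ker(A_1-1)$ at the point $1$ depends only on $\tau$. This polynomial is
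$$h(\mu_1,\mu_2;\mu)\,h(\lambda,\mu;\nu)\doteq h(\lambda,\mu;\nu).$$

We may therefore compute it for $\SL_3$, with the same $\tau$. There $\mu=\ad$ and $\lambda=\nu=(4,2,0)$. The level is at least $5$, so the channels are as described above, and \eqref{sl3} gives $1+u^2$. $\,\Box$

\section{Construction of arbitrary Hodge numbers}

\subsection{Toy example: two degrees}
Let $\D_0=\C(\SL_2,t)$, with $\ell=7$ and $\tau=2/7$. Here $c(1)=c(2)=0$ and $c(3)=1$. By Proposition 1,
\begin{equation}\label{toy}
h(\omega_1,\ad;\omega_1)=u^{-a},\qquad h(\ad,\ad;\ad)=u^{1-a}.
\end{equation}
Tensor products of these two lines have as many different degrees as we like. It remains to gather several of them into a single block.

\subsection{Cyclic permutations}

\begin{THEO}
For every non-zero polynomial $f\in\N[u]$, there are a modular category and simple objects $X,Y$ of it such that $h(X,Y;X)\doteq f$. In particular, gaps may have any length.
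\end{THEO}

\begin{PROOF}
Write $f=u^{j_1}+\dots+u^{j_d}$, and let $L\geq1$ be at least the degree of $f$. Let $\D=\D_0^{\boxtimes L}$. Its blocks are tensor products of blocks of $\D_0$, and we give them the product Hodge structure. Put
$$B=\ad^{\boxtimes L},\qquad X_j=\ad^{\boxtimes j}\boxtimes\omega_1^{\boxtimes(L-j)} .$$
By \eqref{toy}, $h(X_j,B;X_j)=u^{j-La}$.

The group $G=\Z/(d+1)$ acts on the ribbon category $\D^{\boxtimes(d+1)}$ by permuting the factors cyclically. Let $\E$ be the equivariantization \cite[\S4.15]{EGNO}, a ribbon fusion category. A simple object of $\E$ is the sum of the simple objects in one $G$-orbit, with an equivariant structure. A block of $\E$ is thus the $G$-invariant part of a direct sum of blocks of $\D^{\boxtimes(d+1)}$, all of the same weight. The group acts by permuting summands and tensor factors and by scalars, hence by morphisms of variations. So the blocks of $\E$ inherit variations of Hodge structure. The gluing, vacuum and permutation isomorphisms of $\E$ are induced by those of $\D^{\boxtimes(d+1)}$, and so respect them.

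Let
$$x=0\boxtimes X_{j_1}\boxtimes\dots\boxtimes X_{j_d},\qquad y=B\boxtimes0\boxtimes\dots\boxtimes0,$$
where $0$ is the unit of $\D$. Both have trivial stabilizer, so they induce simple objects $X,Y$ of $\E$. Restriction to the summand $x$ gives an isomorphism of Hodge structures
$$\V(X,Y;X)\simeq\bigoplus_{g,g'\in G}\V(gx,g'y;x).$$
If $g$ is not the identity, $gx$ is a rearrangement of $x$ different from $x$, so it differs from $x$ in at least two places. As $g'y$ is non-trivial in only one place, the summand is zero. If $g$ is the identity, the summands are $\V(0,B;0)=0$ and the lines $\V(X_{j_i},B;X_{j_i})$, $1\leq i\leq d$. Hence $h(X,Y;X)\doteq f$.

Finally, $\E$ is a full braided subcategory of its Drinfeld centre, which is modular \cite{Mu}. A Hodge structure for the centre restricts to one for $\E$. By uniqueness, this restriction differs by a shift from the structure we have just used.
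\end{PROOF}

\end{document}
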